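# Two commutators suffice for pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesch proved that a log-polyhomogeneous pseudodifferential operator with vanishing higher residue is a finite sum of commutators. The number of terms in his proof, and in later ones, grows with the dimension. We prove that two terms suffice, with no remainder. Their first entries are fixed first-order differential operators, which are vector fields in the scalar case. We determine exactly when the second entries can be chosen without loss of order or logarithmic degree, and show that the number two is optimal. One linear formula works on the whole Hörmander algebra and gives an exact commutator criterion in every class with a moderate radial weight.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $E$ be a complex vector bundle of rank $d\ge 1$ over $M$. Write $L^m$ for the operators of order $m$ and type $(1,0)$ on $E$, and put $\Psi=\bigcup_mL^m$. For $a\in\mathbb C$ and an integer $k\ge0$, let $CL^{a,k}$ be the operators with local symbols
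$$\sigma\sim\sum_{j\ge0}\sum_{l=0}^k\sigma_{a-j,l}(x,\xi)\log^l|\xi|,$$
where $\sigma_{a-j,l}$ is homogeneous of degree $a-j$. Lesch's residue $\operatorname{Res}_k$ is a nonzero constant times $\int_M\int_{|\xi|=1}\operatorname{tr}\sigma_{-n,k}$. Call $a$ *resonant* if $a\in\{-n,-n+1,\dots\}$. For all other orders $\operatorname{Res}_k=0$.

### Known results

Fix $A_0\in CL^{-n,k}$ with $\operatorname{Res}_kA_0=1$. Extending work of Wodzicki [W] and Guillemin [G], Lesch [L, Props. 4.7 and 4.9] proved the following for scalar operators. There are $P_1,\dots,P_N\in CL^{1,0}$ such that every $A\in CL^{a,k}$ has the form
$$A=\sum_{j=1}^N[P_j,Q_j]+\sum_{j=1}^N[R_j,S_j]+\operatorname{Res}_k(A)A_0,\qquad Q_j\in CL^{a,k}.\tag{1}$$
The classical operators $R_j,S_j$ absorb a smoothing remainder. Consequently the log-polyhomogeneous algebra has no nonzero trace. The proof requires the differentials of the principal symbols of the $P_j$ to span every cotangent space of $T^*M\setminus0$, so $N\ge2n$.

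Later work includes the following.

- Ponge [Po] gave commutator representations of classical operators on bundles, with a number of terms depending on $n$ and on an atlas.
- Lesch and Neira Jiménez [LN] proved the classical case modulo smoothing operators with $P_1,\dots,P_N$ of any prescribed real order, and classified the traces in each order.
- Uniqueness of the canonical trace is proved in [MSS, Pa]. Uniqueness of log-polyhomogeneous traces is studied in [DO], and McDonald [Mc] extends the higher residues to Carnot manifolds.

A smoothing operator of trace zero is known to be a sum of two commutators of smoothing operators [G]. For general operators I know of no previous bound on the number of commutators that is independent of the dimension.

### New results

Let $\mathcal P$ be the set of operators in $CL^{1,0}$ whose symbol of degree one is scalar. Fix a connection $\nabla$ on $E$. Let $\mathfrak a\subset\mathcal P$ be the real Lie algebra of operators $\nabla_V+B$, with $V$ a real vector field and $B\in C^\infty(M,\operatorname{End}E)$. **For scalar operators we may instead take $\mathfrak a$ to be the real vector fields.** Give $\mathfrak a$ the $C^\infty$ topology.

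A *weight* is a function $w:[1,\infty)\to(0,\infty)$ such that $w(s)\le C\max(s/t,t/s)^\kappa w(t)$ for some $C,\kappa>0$. Let $L(w)\subset\Psi$ be the operators whose local symbols satisfy
$$|\partial_x^\alpha\partial_\xi^\beta\sigma|\le C_{\alpha\beta}\,w(\langle\xi\rangle)\langle\xi\rangle^{-|\beta|}.$$
Thus $L^m=L(t^m)$. A *class* is any of the spaces $CL^{a,k}$ or $L(w)$.

Define a functional on $CL^{a,k}$ by
$$\tau_{a,k}=\begin{cases}\operatorname{Res}_k,&a\text{ resonant},\\ \operatorname{TR},&a\notin\mathbb Z,\\ \operatorname{Tr},&a\in\mathbb Z,\ a<-n,\end{cases}$$
where $\operatorname{TR}$ is the canonical trace of [L, Thm. 5.6].

A *cutoff* is a family $(J_r)_{r\ge1}$ of smoothing operators such that, for every $s\ge0$, the family $r^{-s}J_r$ is bounded in $L^{-s}$ and the family $r^s(1-J_r)$ is bounded in $L^s$. An example is given in (3) below. We say that $A\in\mathcal A$ is *unobstructed in the class $\mathcal A$* if
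$$\tau_{a,k}(A)=0\quad(\mathcal A=CL^{a,k}),\qquad\quad \operatorname{Tr}(AJ_r)=O(r^nw(r))\quad(\mathcal A=L(w)).$$
The second condition does not depend on the cutoff, by Lemma 1.

**Theorem A.** *For a residual set of pairs $(P_1,P_2)\in\mathfrak a^2$ there are linear maps $\Phi_1,\Phi_2:\Psi\to\Psi$ such that*
$$A=[P_1,\Phi_1A]+[P_2,\Phi_2A]\qquad\text{for every }A\in\Psi.\tag{2}$$
*Moreover, for every class $\mathcal A$ and every $A\in\mathcal A$, the following are equivalent:*

1. *$A$ is a finite sum of commutators $[P,Q]$ with $P\in\mathcal P$ and $Q\in\mathcal A$.*
2. *$A$ is unobstructed in $\mathcal A$.*
3. *$\Phi_1A$ and $\Phi_2A$ belong to $\mathcal A$.*

The same $P_j$ and $\Phi_j$ serve for all classes.

**Corollary B.** *For such a pair the following hold.*

*(a) For all $a$ and $k$,*
$$[P_1,CL^{a,k}]+[P_2,CL^{a,k}]=\ker\tau_{a,k}.$$
*So a linear functional on $CL^{a,k}$ that vanishes on these two spaces is a multiple of $\tau_{a,k}$.*

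*(b) Let $A\in CL^{a,k}$. Then $\Phi_jA\in CL^{a,k}+CL^{-n,k+1}$ if $a$ is resonant, and $\Phi_jA\in CL^{a,k}+CL^{-n,0}$ otherwise.*

*(c) The space $[P_1,L^m]+[P_2,L^m]$ equals $L^m$ for $m>-n$. It is the kernel of $\operatorname{Tr}$ on $L^m$ for $-\infty\le m<-n$. For $m=-n$ it consists of the $A$ with $\operatorname{Tr}(AJ_r)$ bounded, and the quotient is isomorphic to $\ell^\infty/bs$. Here $bs$ is the space of sequences with bounded partial sums.*

Thus the $2N\ge4n$ commutators in (1) can be replaced by two. The growth criterion for $L(w)$ is a pseudodifferential counterpart of the commutator criteria for operator ideals in [DFWW, KLPS].

**Theorem C (optimality).** *For all $a,k$ and all $P\in\mathcal P$, the space $[P,CL^{a,k}]$ is a proper subspace of $\ker\tau_{a,k}$. Moreover, there is one operator $A\in\ker\tau_{0,k}$ that lies outside $[P,CL^{0,k}]$ for every $P\in\mathcal P$ whose principal symbol is a constant multiple of a real function.*

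The theorem of Lesch and Neira Jiménez also holds with two terms, and with logarithms.

**Theorem D.** *Consider scalar operators and let $m\in\mathbb R$. There are $P_1,P_2\in CL^{m,0}$ such that, for all $a,k$, every $A\in CL^{a,k}$ with $\operatorname{Res}_kA=0$ equals $[P_1,Q_1]+[P_2,Q_2]$ modulo smoothing operators, with $Q_j\in CL^{a-m+1,k}$.*

The first assertion of Theorem C concerns first entries fixed in advance, as in (1). I do not decide whether a single commutator suffices when both entries are unrestricted and may depend on $A$. For vector fields, Zeng [Z] recently proved that a single bracket does suffice.

The main new step is Proposition 4. It shows that commutators with a generic pair absorb, exactly and in every class, commutators with all first-order differential operators having scalar principal symbol. The genericity argument is in the tradition of Lobry [Lo] and Agrachev–Sarychev [AS], and the interpolation is of Kergin's type [K]. Reducing commutator problems to a divergence equation in $\xi$ is familiar from [FGLS, MSS, Pa, Po].

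## 2. Conventions and the obstructions

All charts $U\subset M$ are identified with $\mathbb R^n$ and come with a trivialization of $E$. We use these facts about a class $\mathcal A$.

- It is coordinate invariant and contains the smoothing operators.
- An operator $B$ with kernel compactly supported in $U\times U$ equals $\sigma(x,D)$, where $\sigma=e^{-ix\xi}B(e^{i\,\cdot\,\xi})$. It lies in $\mathcal A$ exactly when $\sigma$ has the corresponding symbol type.
- For $c\in C^\infty(M\times M)$, let $c\cdot A$ be the operator whose kernel is $c$ times that of $A$. Then $c\cdot\mathcal A\subset\mathcal A$.
- For $P\in\mathcal P$, the map $\operatorname{ad}P=[P,\cdot\,]$ preserves $\mathcal A$ and is continuous on each $L^s$.
- For $A\in L(w)$, the map $B\mapsto AB$ is continuous from $L^s$ to $L(t^sw)$.

These follow from the usual symbol expansions ([S, §§3–4], [L, §3]). Each term of an expansion has the stated type, and the remainders have arbitrarily low order.

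We consider linear maps between $\Psi$, the space of scalar symbols $b(\xi)$ of finite order, and spaces of symbols $\sigma(x,\xi)$ with $x$-support in a fixed compact set. Such a map is *admissible* if it preserves every class, with classes of operators matched to the corresponding types of symbols.

Choose a finite atlas $(U_\nu)$ and real functions $\varphi_\nu\in C_c^\infty(U_\nu)$ with $\sum\varphi_\nu^2=1$. Let $\chi$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Then
$$J_r=\sum_\nu\varphi_\nu\,\chi(D/r)\,\varphi_\nu\tag{3}$$
is a cutoff, by the symbol estimates for $\chi(\xi/r)$ and $1-\chi(\xi/r)$.

**Lemma 1.** *Let $A\in L(w)$, let $P\in\mathcal P$, and let $J_r,J'_r$ be cutoffs. Then both $\operatorname{Tr}(A(J_r-J'_r))$ and $\operatorname{Tr}([P,A]J_r)$ are $O(r^nw(r))$. If $A\in L^m$ with $m<-n$, then $\operatorname{Tr}(AJ_r)\to\operatorname{Tr}A$.*

*Proof.* Let $Z_r$ be $J_r-J'_r$ or $[J_r,P]$. Then $r^sZ_r$ is bounded in $L^s$ for every real $s$. For $s\le0$ this follows from the bounds on the cutoffs. For $s\ge0$, express $Z_r$ through $1-J_r$ and $1-J'_r$.

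Hence the symbol of $\varphi_\nu AZ_r\varphi_\nu$ is bounded by $C_s\,w(\langle\xi\rangle)(\langle\xi\rangle/r)^s$ for every $s$. Use $s=\kappa$ where $\langle\xi\rangle\le r$, and $s=-\kappa-n-1$ elsewhere. Integrating the symbols and summing over $\nu$ gives $\operatorname{Tr}(AZ_r)=O(r^nw(r))$. Since $\operatorname{Tr}([P,A]J_r)=\operatorname{Tr}(A[J_r,P])$, both estimates follow.

For the last claim take $s>0$ with $m+s<-n$. The family $r^sA(1-J_r)$ is bounded in $L^{m+s}$, so its trace is bounded. ∎

**Proof of 1 ⇒ 2 in Theorem A.** For $L(w)$ this is Lemma 1. For $CL^{a,k}$ with $a$ resonant or nonintegral, it is Lesch's result that $\operatorname{Res}_k$, respectively $\operatorname{TR}$, vanishes on $[CL^{1,0},CL^{a,k}]$ [L, Thms. 4.4 and 5.6]. For an integer $a<-n$, Lemma 1 with $w=t^{a+1/2}$ gives $\operatorname{Tr}[P,Q]=\lim_r\operatorname{Tr}([P,Q]J_r)=0$. ∎

## 3. Two operators absorb all first-order commutators

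The algebra $\mathfrak a$ is the space of sections of a real vector bundle $F$, namely $TM\oplus\operatorname{End}E$ or $TM$. If $v_X$ is the vector field underlying $X\in\mathfrak a$, then
$$[X,fY]=f[X,Y]+(v_Xf)Y.\tag{4}$$
Write $\mathcal J_x$ for the space of 3-jets of sections of $F$ at $x$. Fix a Riemannian metric on $M$.

**Lemma 2.** *For a residual set of pairs $(P_1,P_2)\in\mathfrak a^2$, the real Lie algebra $\mathfrak g$ they generate maps onto $\mathcal J_x\oplus\mathcal J_y$ for all $x\ne y$.*

*Proof.* Put $e=\dim(\mathcal J_x\oplus\mathcal J_y)$ and $q=e+2n$. For $X,Y\in\mathfrak a$ set $Y_l=(\operatorname{ad}X)^{4l}Y$, for $1\le l\le q$. Fix $X$, and points $x\ne y$ at which $v_X$ is nonzero. We claim that the linear map
$$\Lambda_{x,y}:\mathfrak a\to(\mathcal J_x\oplus\mathcal J_y)^q,\qquad Y\mapsto(j^3_xY_l,\,j^3_yY_l)_{l=1}^q,$$
is onto.

Take coordinates $(t,z)$ centred at $x$ with $v_X=\partial_t$. By (4), solving a linear ODE gives a local frame of $F$ in which $\operatorname{ad}X=\partial_t$. Let $f_1,\dots,f_q$ be vector-valued polynomials of degree at most 3. Put $Y=\sum_lI^{4l}f_l$, where $I$ is integration from $0$ to $t$. Since $\partial_t^4f_i=0$, we get $\partial_t^{4l}Y=f_l+O(t^4)$. So the jets at $x$ can be prescribed. Do the same at $y$, and use bump functions with disjoint supports. This proves the claim.

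Let $K_j(X)$ be the compact set of $(x,y)$ for which $\operatorname{dist}(x,y)$, $|v_X(x)|$ and $|v_X(y)|$ are all at least $1/j$. Let $G_j$ be the set of pairs $(X,Y)$ such that the jets of $Y_1,\dots,Y_q$ span $\mathcal J_x\oplus\mathcal J_y$ for all $(x,y)\in K_j(X)$. Failure to span is a closed condition, as are the inequalities defining $K_j(X)$. Since $M\times M$ is compact, $G_j$ is open.

To see that $G_j$ is dense, fix $(X,Y)$. By the claim and compactness, there is a finite-dimensional subspace $W\subset\mathfrak a$ on which $\Lambda_{x,y}$ is onto for all $(x,y)$ in a neighbourhood $\Omega$ of $K_j(X)$. The nonspanning $q$-tuples in $\mathbb R^e$ form finitely many rank strata, each of codimension at least $q-e+1=2n+1$. Hence
$$\{(Y',x,y)\in W\times\Omega:\ \Lambda_{x,y}(Y+Y')\text{ does not span}\}$$
is a finite union of manifolds of dimension less than $\dim W$. Its projection to $W$ has measure zero. So $(X,Y+Y')\in G_j$ for arbitrarily small $Y'$.

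Thus $G=\bigcap_jG_j$ is residual. By transversality, the pairs for which $v_{P_1}$ and $v_{P_2}$ have no common zero form an open dense set. Take a pair in this set with $(P_1+cP_2,P_2)\in G$ for $c=0,1,2$. This is a residual condition. At any point, $v_{P_1}+cv_{P_2}$ vanishes for at most one $c$. So for any $x\ne y$, one of the three fields is nonzero at both points, and the lemma follows. ∎

Fix such a pair for the rest of the proof of Theorem A. The point of the next lemma is that the coefficients are smooth across the diagonal.

**Lemma 3.** *For every $R\in\mathfrak a$ there are finitely many $R_i\in\mathfrak g$ and $c_i\in C^\infty(M\times M,\mathbb R)$ with the following property. For every $(x,y)$, the section $R-\sum_ic_i(x,y)R_i$ has vanishing 1-jet at both $x$ and $y$.*

*Proof.* By a partition of unity on $M\times M$, it suffices to find the $c_i$ near each point $(x_0,y_0)$. If $x_0\ne y_0$, choose $R_i\in\mathfrak g$ whose jets form a basis of $\mathcal J_{x_0}\oplus\mathcal J_{y_0}$. They form a basis at nearby pairs too, and we expand the jets of $R$ in it.

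If $x_0=y_0$, work in a chart and trivialize $F$. A smooth vector-valued function satisfies
$$f(z)=f(u)+\sum_i(z_i-u_i)\int_0^1\partial_if(u+s(z-u))\,ds.$$
Apply this with $u=x$. Then apply it to the resulting integrals, as functions of $z$, successively with $u=x,y,y$. This gives
$$f(z)=(\pi_{x,y}f)(z)+\sum_{|\alpha|=|\beta|=2}(z-x)^\alpha(z-y)^\beta f_{\alpha\beta}(z;x,y).$$
The $f_{\alpha\beta}$ are smooth, and $\pi_{x,y}f$ is a polynomial of degree at most 3 that is linear in $f$ and smooth in $(x,y)$. So $f$ and $\pi_{x,y}f$ have the same 1-jets at $x$ and $y$, and $\pi_{x,x}f$ is the Taylor polynomial at $x$.

By Lemma 2 we can choose $R_i\in\mathfrak g$ whose 3-jets form a basis of $\mathcal J_{x_0}$. For $(x,y)$ near $(x_0,x_0)$, the $\pi_{x,y}R_i$ then form a basis of the polynomials of degree at most 3. Define the $c_i$ by $\pi_{x,y}R=\sum_ic_i(x,y)\,\pi_{x,y}R_i$. ∎

Let $\mathfrak d$ be the complex Lie algebra of all differential operators in $\mathcal P$.

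**Proposition 4.** *For every $R\in\mathfrak d$ there are admissible maps $H_1,H_2:\Psi\to\Psi$ with*
$$[R,A]=[P_1,H_1A]+[P_2,H_2A]\qquad\text{for all }A\in\Psi.$$

*Proof.* Let $\mathfrak h\subset\mathfrak d$ be the complex vector space of all $R$ with this property. It contains $P_1$ and $P_2$. It is a Lie algebra, because
$$[[R,S],A]=[R,[S,A]]-[S,[R,A]]\tag{5}$$
and $\operatorname{ad}R$, $\operatorname{ad}S$ are admissible. Hence $\mathfrak g\subset\mathfrak h$.

Let $R\in\mathfrak a$, and take $R_i,c_i$ from Lemma 3. We claim that
$$[R,A]=\sum_i[R_i,\,c_i\cdot A].\tag{6}$$
Work on a product of two charts, and let $K(x,y)\,dy$ be the distribution kernel of $A$. If $S\in\mathfrak d$ is locally $\sum_lv^l\partial_l+\gamma$, then $[S,A]$ has kernel
$$\sum_l\partial_{x_l}\big(v^l(x)K\big)+\sum_l\partial_{y_l}\big(v^l(y)K\big)+\big(\gamma(x)-(\operatorname{div}v)(x)\big)K-K\gamma(y).$$
Replace $(S,K)$ by $(R_i,c_iK)$ and sum over $i$. The result has the same form, with each of the five quantities
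$$v(x),\quad v(y),\quad\gamma(x),\quad\gamma(y),\quad(\operatorname{div}v)(x)$$
replaced by the sum over $i$ of $c_i(x,y)$ times the corresponding quantity for $R_i$. These quantities are linear in the 1-jets at $x$ and $y$. By Lemma 3, the five sums equal the corresponding quantities for $R$, identically in $(x,y)$. This proves (6), so $\mathfrak a\subset\mathfrak h$.

If $\mathfrak a$ consists of all operators $\nabla_V+B$, its complex span is $\mathfrak d$ and we are done. If $\mathfrak a$ consists of vector fields, it remains to treat multiplication by a function $g$. For a vector field $V$ and a function $f$, direct expansion gives
$$(Vf)\,[g,A]=[gV,fA]+[fV,Ag]-[fgV,A]-[V,fAg].$$
By a partition of unity there are finitely many $V_i,f_i$ with $\sum_iV_if_i=1$. Summing the corresponding identities shows $g\in\mathfrak h$. ∎

## 4. Reduction to a Fourier multiplier

For linear maps $F,F'$ with values in $\Psi$, write $F\equiv F'$ if
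$$F-F'=\operatorname{ad}P_1\circ H_1+\operatorname{ad}P_2\circ H_2$$
with $H_1,H_2$ admissible. We write such relations in terms of the argument of the maps. They persist under sums and under admissible substitutions. By Proposition 4, $[R,H(\cdot)]\equiv0$ for every $R\in\mathfrak d$ and every admissible $H$.

Fix a chart $U_0$ of the atlas, and $\rho_0,\psi_0\in C_c^\infty(U_0)$ with $\int\rho_0=1$ and $\psi_0=1$ near $\operatorname{supp}\rho_0$. For a scalar symbol $b(\xi)$ define an operator on $E$ by
$$T(b)=d^{-1}\rho_0\,b(D)\,\psi_0.$$

We use the compactly supported Poincaré lemma in the following standard form. Given a compact $C\subset\mathbb R^n$ and $\rho\in C_c^\infty(\mathbb R^n)$ with $\int\rho=1$, there are a compact $C'$ and continuous linear maps $\Gamma_i:C^\infty_C\to C^\infty_{C'}$ such that
$$f=\rho\int f+\sum_i\partial_i\Gamma_if.\tag{7}$$

**Proposition 5.** *There is an admissible map $\beta$ from $\Psi$ to scalar symbols such that $A\equiv T(\beta A)$. Moreover,*
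$$T(\partial_{\xi_j}b)\equiv0,\qquad T(\partial_{\xi_j}(\xi_ib))\equiv0.\tag{8}$$

*Proof.* Work first in a chart $U$. Let $\sigma$ range over matrix symbols with $x$-support in a fixed compact set $C$. Put $\operatorname{Op}\sigma=\sigma(x,D)\psi$, where $\psi\in C_c^\infty(U)$ equals $1$ near $C$.

Suppose $g\in C_c^\infty(U)$ vanishes on $C$, and take $\theta\in C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}g$. Then
$$\sigma(x,D)g=[\sigma(x,D)\theta,\,g]\equiv0.\tag{9}$$
In particular, $\operatorname{Op}\sigma$ is independent of $\psi$ up to $\equiv$.

Let $S$ be a differential operator of order at most one on $U$ whose first-order part is scalar. Take $\theta\in C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}\psi$. Then $\theta S\in\mathfrak d$, and
$$[\theta S,\operatorname{Op}\sigma]=[S,\sigma(x,D)]\psi+\sigma(x,D)[S,\psi].$$
The last term is covered by (9), so $[S,\sigma(x,D)]\psi\equiv0$.

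Take for $S$, in turn, a constant matrix $B$ and the operators $\partial_i$, $x_j$ and $x_j\partial_i$. The exact symbols of $[S,\sigma(x,D)]$ are
$$[B,\sigma],\qquad\partial_{x_i}\sigma,\qquad\sqrt{-1}\,\partial_{\xi_j}\sigma,\qquad\partial_{x_i}(x_j\sigma)-\partial_{\xi_j}(\xi_i\sigma).$$
So $\operatorname{Op}$ of each of these is $\equiv0$. The last three give (8).

With matrix units $e_{pq}$ we have
$$\sigma-d^{-1}(\operatorname{tr}\sigma)\,\mathrm{Id}=d^{-1}\sum_{p,q}[e_{pq},e_{qp}\sigma].$$
Now apply (7) to $\operatorname{tr}\sigma$ in the variable $x$. The maps $\Gamma_i$ are continuous and act only on $x$, so they are admissible. We obtain
$$\operatorname{Op}\sigma\equiv d^{-1}\rho\,b(D)\,\psi,\qquad b(\xi)=\int\operatorname{tr}\sigma(x,\xi)\,dx.\tag{10}$$
Here $\rho\in C_c^\infty(U)$ is any function of integral one. By (9), $\psi$ may be any function in $C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}\rho$.

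Since $\varphi_\nu^2A-\varphi_\nu A\varphi_\nu=[\varphi_\nu,\varphi_\nu A]$, we have $A\equiv\sum_\nu\varphi_\nu A\varphi_\nu$. Each summand has the form $\operatorname{Op}\sigma$ in $U_\nu$, with $\sigma$ depending admissibly on $A$. Because $M$ is connected, a finite chain of overlapping charts joins $U_\nu$ to $U_0$.

Apply (10) with $\rho$ and $\psi$ supported in the overlap of the first two charts. The resulting operator has kernel compactly supported in the second chart, so (10) applies there. Continue along the chain, and use $\rho_0,\psi_0$ in the last chart. No choice depends on $A$, and every step is admissible. Summing over $\nu$ defines $\beta$. ∎

## 5. Proof of Theorem A

For a class $\mathcal A$, let $\mathcal S$ be the corresponding space of scalar symbols $b(\xi)$. Let $\mathcal S^+$ be the space one order higher, obtained by replacing $a$ with $a+1$, or $w$ with $tw$. Put
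$$I_b(r)=\int_{|\xi|\le r}b(\xi)\,d\xi.$$
Fix a smooth function $\eta(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$.

**Lemma 6.** *If $b\in\mathcal S$ and $T(b)$ is unobstructed in $\mathcal A$, then $\eta(|\xi|)\,|\xi|^{-n}I_b(|\xi|)\in\mathcal S$.*

*Proof.* First let $\mathcal A=CL^{a,k}$. Integrate the expansion of $b$ term by term. For a remainder of order less than $-n$, write its integral over the ball as the total integral minus the tail. The tail is a symbol in $r$ of correspondingly low order.

Thus $I_b(r)$ has a symbol expansion consisting of a constant and terms $r^{a+n-j}q_j(\log r)$, where the $q_j$ are polynomials. We have $\deg q_j\le k$ unless $a+n-j=0$, in which case $\deg q_j\le k+1$. So only one term can prevent the conclusion.

- If $a$ is resonant, it is $(k+1)^{-1}\big(\int_{|\xi|=1}b_{-n,k}\big)\log^{k+1}r$. The coefficient is a nonzero multiple of $\operatorname{Res}_kT(b)$.
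- Otherwise it is the constant term, which is by definition the regularized integral of $b$. This equals $(2\pi)^n\tau_{a,k}(T(b))$, by the local formula for $\operatorname{TR}$ [L, Thm. 5.6(ii)] or for $\operatorname{Tr}$.

In both cases the term vanishes by hypothesis.

Now let $\mathcal A=L(w)$. Use a cutoff (3) with $\varphi_0=1$ on $\operatorname{supp}\psi_0$. Let $\check b$ and $\check\chi$ denote inverse Fourier transforms. Then
$$\operatorname{Tr}(T(b)J_r)=\int\rho_0(x)\,\big\langle\check b(z),\ \psi_0(x-z)\,r^n\check\chi(-rz)\big\rangle\,dx.$$
Replacing $\psi_0$ by $1$ changes the pairing only where $|z|\ge\delta$, for some $\delta>0$. There $\check b$ is a bounded function, so the change is $O(r^{-\infty})$. Hence
$$(2\pi)^n\operatorname{Tr}(T(b)J_r)=\int b(\xi)\chi(\xi/r)\,d\xi+O(r^{-\infty})=I_b(r)+O(r^nw(r)).\tag{11}$$
By hypothesis, $I_b(r)=O(r^nw(r))$. The same bound holds for $(r\partial_r)^lI_b$ with $l\ge1$, because $r\partial_rI_b=r^n\int_{S^{n-1}}b(r\theta)\,d\theta$. These are the required symbol estimates. ∎

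**Lemma 7.** *There is a linear map $b\mapsto c(b)$, from scalar symbols of finite order to $n$-tuples of such symbols, with $\operatorname{div}c(b)=b$ and the following property. For every class $\mathcal A$, if $b\in\mathcal S$ and $T(b)$ is unobstructed in $\mathcal A$, then $c(b)\in(\mathcal S^+)^n$.*

*Proof.* Write $\xi=r\theta$, and let $\bar b(r)$ be the mean of $b(r\,\cdot)$ over $S^{n-1}$. Since $n\ge2$, the operator $\Delta_S=\operatorname{div}_S\operatorname{grad}_S$ has a continuous inverse on smooth functions of mean zero on the sphere. Put
$$u(r,\cdot)=\Delta_S^{-1}\big(b(r\,\cdot)-\bar b(r)\big),\qquad c'=\eta(r)\left(r\operatorname{grad}_Su+\frac{I_b(r)}{|S^{n-1}|\,r^n}\,\xi\right).$$
The two fields in parentheses have divergences $b-\bar b$ and $\bar b$. So $b-\operatorname{div}c'$ is smooth and supported in $|\xi|\le2$. Its integral is zero, because the flux of $c'$ through $|\xi|=2$ is $I_b(2)$. By (7), it equals $\operatorname{div}c''$ for a smooth compactly supported $c''$ that is linear in $b$. Set $c(b)=c'+c''$.

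The map $b(r\,\cdot)\mapsto\operatorname{grad}_Su(r,\cdot)$ is a continuous linear operator on the sphere, independent of $r$. It therefore preserves symbol estimates and log-polyhomogeneous expansions. So the first term of $c'$ lies in $(\mathcal S^+)^n$ whenever $b\in\mathcal S$. The second does too if $T(b)$ is unobstructed, by Lemma 6.

Finally, if $b$ has order $m\ge0$, then $I_b$ and all its $r\partial_r$-derivatives are $O(r^{n+m})$. So $c(b)$ always has finite order. ∎

**End of the proof of Theorem A.** By Proposition 5 there are admissible $H_1,H_2$ with
$$A=T(\beta A)+[P_1,H_1A]+[P_2,H_2A].\tag{12}$$
Every scalar symbol $f$ can be written as
$$f=\langle\xi\rangle^{-2}f+\sum_i\xi_i\big(\xi_i\langle\xi\rangle^{-2}f\big).$$
If $f\in\mathcal S^+$, then $\langle\xi\rangle^{-2}f$ and $\xi_i\langle\xi\rangle^{-2}f$ lie in $\mathcal S$. Apply this to the components of an $n$-tuple $c$, and use (8). We obtain linear maps $G_1,G_2$, sending $(\mathcal S^+)^n$ into $\mathcal A$ for every class, such that
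$$T(\operatorname{div}c)=[P_1,G_1c]+[P_2,G_2c].$$
Define
$$\Phi_jA=H_jA+G_j\big(c(\beta A)\big).$$
Then (2) holds.

Suppose $A$ is unobstructed in $\mathcal A$. By (12) and the implication 1 ⇒ 2, so is $T(\beta A)$. Lemma 7 gives $c(\beta A)\in(\mathcal S^+)^n$, and hence $\Phi_jA\in\mathcal A$. This proves 2 ⇒ 3. The implication 3 ⇒ 1 follows from (2). ∎

**Proof of Corollary B.** Part (a) is immediate.

For (b), write $A=A'+\tau_{a,k}(A)A_1$, where $\tau_{a,k}(A_1)=1$. Then $\Phi_jA'\in CL^{a,k}$. In the resonant case take $A_1\in CL^{-n,k}$, which is unobstructed in $CL^{-n,k+1}$. Otherwise take $A_1$ smoothing, so that it is unobstructed in $CL^{-n,0}$.

For (c), let $A\in L^m$. Since $(J_{2r})$ is also a cutoff, Lemma 1 gives $\operatorname{Tr}(A(J_{2r}-J_r))=O(r^{n+m})$. Summing over dyadic scales gives
$$\operatorname{Tr}(AJ_r)=O(r^{n+m})\quad(m>-n),\qquad\operatorname{Tr}(AJ_r)=\operatorname{Tr}A+O(r^{n+m})\quad(m<-n).$$
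This settles all real $m\ne-n$. The case $m=-\infty$ follows because the $\Phi_j$ do not depend on $m$.

For $m=-n$, consider the map
$$L^{-n}\to\ell^\infty,\qquad A\mapsto\big(\operatorname{Tr}A(J_{2^{j+1}}-J_{2^j})\big)_{j\ge0}.$$
Rounding $r$ down to a power of two produces another cutoff. So $A$ is unobstructed exactly when its image lies in $bs$. Given $(\lambda_j)\in\ell^\infty$, take $h\in C_c^\infty(\{1<|\xi|<2\})$ with $\int h=(2\pi)^n$, and put $b=\sum_j\lambda_j2^{-jn}h(2^{-j}\xi)$. This is a symbol of order $-n$. By (11), the image of $T(b)$ is $(\lambda_j)$ modulo $bs$. ∎

## 6. Proof of Theorem C

The inclusion $[P,CL^{a,k}]\subset\ker\tau_{a,k}$ was proved in Section 2. Suppose equality holds. Since $P[P,Q]=[P,PQ]$, the functional $A\mapsto\tau_{a+1,k}(PA)$ vanishes on $\ker\tau_{a,k}$. So for some $\lambda\in\mathbb C$,
$$\tau_{a+1,k}(PA)=\lambda\,\tau_{a,k}(A)\qquad(A\in CL^{a,k}).\tag{13}$$
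Let $p_1$ be the symbol of degree one of $P$, and give $E$ a Hermitian metric.

*Case 1: $a$ is resonant.* Then $\operatorname{Res}_k((P-\lambda)A)=0$ for all $A\in CL^{a,k}$. Taking $A$ of order $-n-1$ with leading symbol $p_1^*|\xi|^{-n-2}\log^k|\xi|$ gives $p_1=0$. Let $p_0$ be the symbol of degree zero of $P-\lambda$. Taking $A$ of order $-n$ with leading symbol $p_0^*|\xi|^{-n}\log^k|\xi|$ gives $p_0=0$. Thus $[P,CL^{a,k}]\subset CL^{a-1,k}$. The latter space has infinite codimension in $CL^{a,k}$, a contradiction.

*Case 2: neither $a$ nor $a+1$ is resonant.* For smoothing $A$, (13) reads $\operatorname{Tr}((P-\lambda)A)=0$. Taking $A$ of rank one gives $P=\lambda$, a contradiction.

*Case 3: $a=-n-1$.* Now (13) reads $\operatorname{Res}_k(PA)=\lambda\operatorname{Tr}A$. Smoothing operators give $\lambda=0$, and the first test in Case 1 gives $p_1=0$. So $PQ\in CL^{a,k}$ whenever $Q\in CL^{a,k}$. Hence $A\mapsto\operatorname{Tr}(PA)$ vanishes on $\ker\tau_{a,k}$. As in Case 2, $P$ is a constant, a contradiction.

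Case 1 is unaffected by smoothing remainders, since $\operatorname{Res}_k$ vanishes on them. So for resonant $a$, one fixed $P$ does not suffice even modulo smoothing operators.

For the last assertion, choose $A\in CL^{0,k}$ with leading symbol $\log^k|\xi|\,\mathrm{Id}$. After subtracting a multiple of $A_0$, we have $\operatorname{Res}_kA=0$. Suppose $A=[P,Q]$ with $Q\in CL^{0,k}$ and $p_1=\mu p$, where $\mu\in\mathbb C$ and $p$ is real.

Let $q_k$ be the coefficient of $\log^k|\xi|$ in the leading symbol of $Q$. Taking fibre traces of the leading symbols gives $-i\mu\{p,\operatorname{tr}q_k\}=d$. So $f=\operatorname{Re}(-i\mu\operatorname{tr}q_k)$ satisfies $\{p,f\}=d>0$. But $f$ is homogeneous of degree zero, so it attains a maximum, and there $\{p,f\}=0$. ∎

## 7. Proof of Theorem D

Write $T^*M\setminus0=\mathbb R_+\times Z$, where $r=|\xi|$ and $Z=S^*M$. The manifold $Z$ is connected because $n\ge2$. Identify homogeneous functions of a given degree with functions on $Z$. A real function $p$ of degree $m$ has Hamiltonian field
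$$H_p=\{p,\cdot\}=r^{m-1}(X_p+h_p\,r\partial_r),$$
where $X_p$ is a vector field and $h_p$ a function on $Z$. On functions of degree $s$ it acts as $X_p+sh_p$.

**Step 1.** *There are real $p_1,p_2$ of degree $m$ whose iterated Poisson brackets have Hamiltonian fields spanning every tangent space of $T^*M\setminus0$.*

Let $p,q$ be real of degree $m$, and suppose $X_p(z)\ne0$. Choose coordinates $(t,y)$ on $Z$ near $z$ with $X_p=\partial_t$. Then $H_p^{2l}q$ equals $\partial_t^{2l}q$ plus terms with fewer $t$-derivatives. The components of its 1-jet at $z$ are therefore
$$\partial_t^{2l}q,\qquad\partial_y\partial_t^{2l}q,\qquad\partial_t^{2l+1}q,$$
each up to terms with fewer $t$-derivatives. Choosing the Taylor coefficients of $q$ in increasing order in $t$, we can prescribe any finite number of these 1-jets.

The degree of $H_p^{2l}q$ is $m+2l(m-1)$, which vanishes for at most one $l$. Choose $4n-1$ values of $l$ for which it is nonzero. For these $l$, the full differentials $d(H_p^{2l}q)(z)$ can be prescribed arbitrarily. The nonspanning $(4n-1)$-tuples in $\mathbb R^{2n}$ have codimension $2n>\dim Z$. So the openness and density argument of Lemma 2 applies, with the compact sets $\{|X_p|\ge1/j\}\subset Z$. It shows that, for a residual set of $(p,q)$, these differentials span wherever $X_p\ne0$.

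The linear map $j^1_zp\mapsto X_p(z)$ has rank $2n-1$ if $m\ne0$, and rank $2n-2$ if $m=0$. Since $4n-4>2n-1$, jet transversality shows that $X_{p_1}$ and $X_{p_2}$ generically have no common zero. Using the three pairs $(p_1+cp_2,p_2)$, $c=0,1,2$, as in Lemma 2, proves Step 1.

By compactness, finitely many iterated brackets $u_i$ suffice. If $u_i$ has length $\ell_i$, its degree is $\ell_i(m-1)+1$.

**Step 2.** Let $\mathcal H^{a,k}$ be the space of functions $r^a\sum_{l\le k}f_l(z)\log^lr$. Write the Liouville volume as $r^{n-1}dr\,d\mu(z)$. *Let $f\in\mathcal H^{a,k}$, and assume $\int f_k\,d\mu=0$ if $a=-n$. Then $f=\{p_1,q_1\}+\{p_2,q_2\}$ with $q_j\in\mathcal H^{a-m+1,k}$.*

Let $\bar f(r)$ be the mean of $f$ over $Z$. Each coefficient of $f-\bar f$ has mean zero, and so is a divergence on $Z$. The hypothesis lets us solve $(r\partial_r+n)g=\bar f$ with $g=g(r)\in\mathcal H^{a,k}$. This says $\operatorname{div}(g\,r\partial_r)=\bar f$. Hence $f=\operatorname{div}W$, where $W$ is a combination of dilation-invariant vector fields with coefficients in $\mathcal H^{a,k}$.

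The fields $r^{-\ell_i(m-1)}H_{u_i}$ are dilation-invariant and span. So $W=\sum_ig_iH_{u_i}$ with $g_i\in\mathcal H^{a-\ell_i(m-1),k}$. Hamiltonian fields are divergence-free, so $f=\sum_i\{u_i,g_i\}$. Repeated use of identity (5), for Poisson brackets, gives the required form.

**Step 3.** Choose $P_j\in CL^{m,0}$ with principal symbol $p_j$, and let $A\in CL^{a,k}$ have $\operatorname{Res}_kA=0$. Step 2 applies to the leading symbol of $A$. So there are $Q_j^{(0)}\in CL^{a-m+1,k}$ with
$$A-[P_1,Q_1^{(0)}]-[P_2,Q_2^{(0)}]\in CL^{a-1,k}.$$
This difference again has vanishing $\operatorname{Res}_k$, because $\operatorname{Res}_k$ vanishes on $[CL^{m,0},CL^{a-m+1,k}]$ [L, Thm. 4.4]. Iterating gives $Q_j^{(l)}\in CL^{a-m+1-l,k}$ for all $l\ge0$. The asymptotic sums $Q_j\sim\sum_lQ_j^{(l)}$ prove the theorem. ∎
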